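# Biorthogonal ensembles and Lagrange interpolation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Borodin found the scaling limits at the origin of the biorthogonal Jacobi, Laguerre and Hermite ensembles. The limit correlation functions are determinants, and their kernels are built from Wright's generalized Bessel function.

We give a short proof of this theorem for all three ensembles and all $\alpha>-1$, $\theta>0$. Integration by parts shows that the coefficients of the $N$-point kernel are explicit multiples of values of Lagrange interpolation polynomials. These values contain the partial products of Euler's formula for $1/\Gamma$, and the limit can be taken term by term. The proof needs no biorthogonal polynomials, Christoffel–Darboux type identities, Cauchy determinants, contour integrals or Stirling's formula.

## 1. Introduction

The local statistics of the classical orthogonal polynomial ensembles are usually computed in two steps. The Christoffel–Darboux formula reduces the correlation kernel to two polynomials, and the asymptotics of these polynomials then gives the limit, such as the sine or the Bessel kernel.

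Muttalib [Mu] and Borodin [B] studied a deformation for which the first step has no equally simple analog. It has the joint density

$$
p_N(x_1,\dots,x_N)=\mathrm{const}\cdot\prod_{i=1}^N\omega(x_i)\prod_{i<j}(x_i-x_j)(x_i^\theta-x_j^\theta),\qquad x_i\in I,
$$

where $\theta>0$. For negative $x$ we put $x^\theta=-|x|^\theta$ and $x^{\theta l}=(x^\theta)^l$. The correlation functions are

$$
\rho_{nN}(x_1,\dots,x_n)=\frac{N!}{(N-n)!}\int_{I^{N-n}}p_N(x_1,\dots,x_N)\,dx_{n+1}\cdots dx_N .
$$

Fix $\alpha>-1$. The three ensembles of [B] are

$$
\begin{aligned}
&\text{Jacobi:}&& I=(0,1),&&\omega(x)=x^\alpha;\\
&\text{Laguerre:}&& I=(0,\infty),&&\omega(x)=x^\alpha e^{-x};\\
&\text{Hermite:}&& I=\mathbb R,&&\omega(x)=|x|^\alpha e^{-x^2}.
\end{aligned}
$$

To describe their limits, set

$$
u_k=\frac{\alpha+1+k}{\theta},\qquad v_l=\alpha+1+\theta l,\qquad
T_{kl}(x,y)=\frac{(-x)^k(-y^\theta)^l}{k!\,l!\,(u_k+l)},
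$$

and

$$
\mathcal K^{(\alpha,\theta)}(x,y)=\sum_{k,l=0}^\infty\frac{T_{kl}(x,y)}{\Gamma(u_k)\Gamma(v_l)},\qquad x,y\ge0. \tag{1.1}
$$

Since $1/(u_k+l)=\theta\int_0^1t^{\alpha+k+\theta l}\,dt$, termwise integration expresses this kernel through Wright's entire function $J_{a,b}(x)=\sum_{m\ge0}\frac{(-x)^m}{m!\,\Gamma(a+bm)}$:

$$
\mathcal K^{(\alpha,\theta)}(x,y)=\theta\int_0^1J_{\frac{\alpha+1}\theta,\frac1\theta}(xt)\,J_{\alpha+1,\theta}\big((yt)^\theta\big)\,t^\alpha\,dt .
$$

The main result of [B] (Theorems 3.4, 4.5 and 5.4 there) says that the correlation functions, rescaled near the origin, converge to $\prod_i|x_i|^\alpha\det[\mathcal K(x_i,x_j)]$. For the Jacobi and Laguerre ensembles $\mathcal K=\mathcal K^{(\alpha,\theta)}$. For the Hermite ensemble $\mathcal K$ is

$$
\mathcal K^{Her(\alpha,\theta)}(x,y)=\mathcal K^{(\frac{\alpha-1}2,\theta)}(x^2,y^2)+xy^\theta\,\mathcal K^{(\frac{\alpha+\theta}2,\theta)}(x^2,y^2). \tag{1.2}
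$$

(The arXiv text of [B] has $x^\theta y$ in place of $xy^\theta$. This is a misprint, see Remark 5.3.)

Several proofs are known. In [B] the Jacobi kernel comes from inverting a Cauchy matrix. The Laguerre case is reduced to the same inversion by means of $N$ auxiliary variables and derivatives of the delta function. The Hermite case relies on explicit biorthogonal polynomials, and the limits are justified by splitting the sums and applying Stirling's formula. Forrester and Wang [FW] obtain the Laguerre and Jacobi limits from double contour integrals, as does Zhang [Z] for the Laguerre limit with $\theta\ge1$. Riemann–Hilbert analysis covers much more general weights [W].

The shortest earlier route that we know goes through the ensembles of derivative type of Kieburg and Kösters [KK], as presented by Forrester and Li [FL]; see also [Ki]. One constructs two biorthogonal families, derives a differential recurrence for each, and telescopes the kernel into a single integral. One then finds the asymptotics of its two factors, a polynomial and a Mellin–Barnes integral.

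Our proof omits these steps. We leave the functions $y^{\theta l}$ as they are and write down the basis dual to them. Let $D\varphi=-\theta^{-1}(x\varphi)'$. A polynomial $L(D)$ multiplies the moment $\int x^{\theta j}\varphi\,dx$ by $L(j)$, provided the boundary terms vanish. It multiplies the power $x^{\alpha+k}$ by $L(-u_k)$. By the first property, the Lagrange polynomials with nodes $0,\dots,N-1$ produce the dual basis. By the second, the resulting kernel is already a series of the shape (1.1). The only estimate needed for the limit comes from $1+t\le e^t$.

The ingredients have a history. Generating the weighted polynomials by an operator like $D$ is the idea behind Rodrigues formulas (see [P] for the biorthogonal Laguerre case) and behind [KK]. Lagrange polynomials are used to build correlation kernels of noncolliding diffusions in the work of Katori and Tanemura, see [Ka]. They are also the residues of the rational factor in the double contour integrals of [FW], of Cafasso and Claeys [CC], and of Claeys and Zhang [CZ]. The last paper treats general biorthogonal ensembles of derivative type, and it is the closest to our Proposition 2.2: formula (2.3) should be regarded as the residue expansion of such an integral. The reduction of the Hermite case by parity is taken from [B], see also [FIL]. What we add is the direct real-variable derivation of the series, and the observation that it proves the whole theorem with one elementary bound. None of the results just cited is used below.

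Section 2 contains the formula for the kernel and the estimate. Sections 3, 4 and 5 apply them to the Jacobi, Laguerre and Hermite ensembles.

## 2. Generalities

Write $\omega(x)=|x|^\alpha h(x)$, so that $h(x)$ is $1$, $e^{-x}$ or $e^{-x^2}$. We call polynomials $q_0,\dots,q_{N-1}$, each of degree less than $N$, a *dual basis* if

$$
\int_Iq_l(x)\,x^{\theta j}\,\omega(x)\,dx=\delta_{lj},\qquad 0\le l,j<N.
$$

Given a dual basis, put

$$
K_N(x,y)=h(x)\sum_{l=0}^{N-1}q_l(x)\,y^{\theta l}. \tag{2.1}
$$

The following fact is standard (cf. [Mu]). We include the usual proof.

**Proposition 2.1.** *For $n\le N$ and $c>0$,*

$$
c^n\rho_{nN}(cx_1,\dots,cx_n)=\prod_{i=1}^n|x_i|^\alpha\cdot\det\big[c^{\alpha+1}K_N(cx_i,cx_j)\big]_{i,j=1}^n,\qquad cx_i\in I. \tag{2.2}
$$

*Proof.* It suffices to take $c=1$. By duality the $q_l$ are linearly independent, so they span the polynomials of degree less than $N$. Vandermonde's formula therefore gives

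$$
p_N=C\prod_i\omega(x_i)\cdot\det[q_l(x_i)]\,\det[x_i^{\theta l}].
$$

Expand both determinants and integrate over $x_{n+1},\dots,x_N$. Only the pairs of permutations that agree at $n+1,\dots,N$ survive, and we obtain

$$
C\,(N-n)!\,\prod_{i=1}^n\omega(x_i)\sum_{S}\det[q_l(x_i)]_{l\in S,\,i\le n}\,\det[x_i^{\theta l}]_{l\in S,\,i\le n},
$$

where $S$ runs over the $n$-element subsets of $\{0,\dots,N-1\}$. The case $n=0$ shows that $C=1/N!$. The Cauchy–Binet formula now gives (2.2). ∎

For the rest of this section we consider the Jacobi and Laguerre ensembles. Set

$$
f(x)=x^\alpha(1-x)^{N-1}\quad\text{(Jacobi)},\qquad f(x)=x^\alpha e^{-x}\quad\text{(Laguerre)}.
$$

Define the coefficients $f_k$, the moments $m_l>0$ and the Lagrange polynomials $L_l$ by

$$
f(x)=\sum_{k\ge0}f_kx^{\alpha+k},\qquad m_l=\int_Ix^{\theta l}f(x)\,dx,\qquad L_l(s)=\prod_{\substack{0\le j<N\\ j\ne l}}\frac{s-j}{l-j}.
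$$

**Proposition 2.2.** *In both cases a dual basis exists, and*

$$
K_N(x,y)=\sum_{k=0}^\infty\sum_{l=0}^{N-1}\frac{f_k}{m_l}\,L_l(-u_k)\,x^ky^{\theta l}. \tag{2.3}
$$

*Proof.* Let $D\varphi=-\theta^{-1}(x\varphi)'$. By induction on $r\le N-1$, the function $D^rf$ equals

$$
x^\alpha(1-x)^{N-1-r}P_r(x)\quad\text{(Jacobi)},\qquad x^\alpha e^{-x}P_r(x)\quad\text{(Laguerre)},
$$

with a polynomial $P_r$ of degree at most $r$. Hence

$$
q_l=\frac{L_l(D)f}{m_l\,\omega}
$$

is a polynomial of degree less than $N$.

For $r\le N-2$ and $j\ge0$, the function $x^{\theta j+1}D^rf$ tends to zero at both ends of $I$. Integration by parts thus gives

$$
\int_Ix^{\theta j}D^{r+1}f\,dx=j\int_Ix^{\theta j}D^rf\,dx .
$$

It follows that $\int_Iq_l\,x^{\theta j}\omega\,dx=L_l(j)\,m_j/m_l=\delta_{lj}$ for $0\le j<N$, so the $q_l$ form a dual basis.

Finally, $Dx^{\alpha+k}=-u_kx^{\alpha+k}$. Differentiating the series for $f$ term by term, we get

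$$
h(x)q_l(x)=\frac1{m_l}\sum_{k\ge0}f_k\,L_l(-u_k)\,x^k,
$$

which is (2.3). ∎

We next evaluate $L_l$ on the negative axis. For integers $l\ge0$ and real $z>0$, put

$$
b_N(l)=\frac{l!}{N^l}\binom{N-1}{l}=\prod_{j=1}^l\Big(1-\frac jN\Big),\qquad
E_N(z)=\frac{z(z+1)\cdots(z+N-1)}{(N-1)!\,N^z}.
$$

Note that $b_N(l)=0$ for $l\ge N$. For $l<N$ the denominator of $L_l$ is $(-1)^{N-1-l}\,l!\,(N-1-l)!$, and so

$$
L_l(-z)=\frac{(-1)^l}{l!\,(z+l)}\;N^{z+l}\,b_N(l)\,E_N(z). \tag{2.4}
$$

**Lemma 2.3.**

(a) *We have $0\le b_N(l)\le1$ and $0<E_N(z)\le e^{2z}$. As $N\to\infty$, $b_N(l)\to1$ and $E_N(z)\to1/\Gamma(z)$. In particular, $1/\Gamma(z)\le e^{2z}$.*

(b) *Suppose that $|C_N(k,l)|\le e^{2u_k+2v_l}$ and that $C_N(k,l)\to1/(\Gamma(u_k)\Gamma(v_l))$ for all $k,l$. Then*

$$
\sum_{k,l\ge0}C_N(k,l)\,T_{kl}(x,y)\longrightarrow\mathcal K^{(\alpha,\theta)}(x,y)
$$

*uniformly on bounded subsets of $[0,\infty)^2$, and the limit is continuous.*

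*Proof.* (a) The claims about $b_N$ are clear, and the limit of $E_N$ is Euler's formula for the gamma function. From $1+t\le e^t$ and $\sum_{j=1}^{N-1}1/j\le1+\ln N$ we get

$$
E_N(z)=zN^{-z}\prod_{j=1}^{N-1}\Big(1+\frac zj\Big)\le ze^z\le e^{2z}.
$$

(b) On $[0,R]^2$ the $(k,l)$ term is continuous, converges uniformly, and is bounded in absolute value by

$$
\frac1{u_0}\cdot\frac{e^{2u_k}R^k}{k!}\cdot\frac{e^{2v_l}R^{\theta l}}{l!}.
$$

Since $u_k$ and $v_l$ are affine in $k$ and $l$, the sum of these bounds is a product of two exponential series. The claim follows by dominated convergence. ∎

It remains to keep track of the scaling. Passing from $K_N(x,y)$ to $c^{\alpha+1}K_N(cx,cy)$ multiplies the $(k,l)$ term of (2.3) by $c^{d}$, where

$$
d=\alpha+1+k+\theta l=k+v_l=\theta(u_k+l). \tag{2.5}
$$

## 3. Biorthogonal Jacobi ensemble

**Theorem 3.1.** *Let $c=N^{-1-1/\theta}$. For every $n\ge1$ and all $x_1,\dots,x_n>0$,*

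$$
\lim_{N\to\infty}c^n\rho^{Jac}_{nN}(cx_1,\dots,cx_n)=\prod_{i=1}^nx_i^\alpha\cdot\det\big[\mathcal K^{(\alpha,\theta)}(x_i,x_j)\big]_{i,j=1}^n .
$$

*Proof.* The binomial theorem and the beta integral give

$$
f_k=\frac{(-1)^k}{k!}N^kb_N(k),\qquad \frac1{m_l}=\frac{\Gamma(v_l+N)}{\Gamma(v_l)\Gamma(N)}=N^{v_l}E_N(v_l).
$$

Insert these values and (2.4) into (2.3). By (2.5), the $(k,l)$ term carries the power $N^{k+v_l+u_k+l}=c^{-d}$, which the scaling cancels. Thus

$$
c^{\alpha+1}K_N^{Jac}(cx,cy)=\sum_{k,l\ge0}b_N(k)\,b_N(l)\,E_N(u_k)\,E_N(v_l)\;T_{kl}(x,y).
$$

By Lemma 2.3 this tends to $\mathcal K^{(\alpha,\theta)}(x,y)$, and (2.2) completes the proof. ∎

## 4. Biorthogonal Laguerre ensemble

We denote the kernel (2.1) of this ensemble by $K_N^{Lag(\alpha)}$.

**Theorem 4.1.** *Let $c=N^{-1/\theta}$. Then*

$$
c^{\alpha+1}K_N^{Lag(\alpha)}(cx,cy)\longrightarrow\mathcal K^{(\alpha,\theta)}(x,y) \tag{4.1}
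$$

*uniformly on bounded subsets of $[0,\infty)^2$. For every $n\ge1$ and all $x_1,\dots,x_n>0$,*

$$
\lim_{N\to\infty}c^n\rho^{Lag}_{nN}(cx_1,\dots,cx_n)=\prod_{i=1}^nx_i^\alpha\cdot\det\big[\mathcal K^{(\alpha,\theta)}(x_i,x_j)\big]_{i,j=1}^n .
$$

*Proof.* Now $f_k=(-1)^k/k!$ and $m_l=\Gamma(v_l)$. By (2.4) and (2.5), the $(k,l)$ term of (2.3) carries the power $N^{u_k+l}=c^{-d}$. Thus

$$
c^{\alpha+1}K_N^{Lag(\alpha)}(cx,cy)=\sum_{k,l\ge0}\frac{b_N(l)\,E_N(u_k)}{\Gamma(v_l)}\;T_{kl}(x,y).
$$

Apply Lemma 2.3 and (2.2). ∎

**Remark 4.2.** The convergence in (4.1) is locally uniform and the limit is continuous. Hence (4.1) also holds for any sequence $c=c_N$ with $c_NN^{1/\theta}\to1$.

## 5. Biorthogonal Hermite ensemble

Let $N\ge2$. Among $0,\dots,N-1$ there are $N_0=\lceil N/2\rceil$ even numbers and $N_1=\lfloor N/2\rfloor$ odd ones. Put $\alpha_0=\frac{\alpha-1}2$ and $\alpha_1=\frac{\alpha+\theta}2$. Both exceed $-1$, and

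$$
2(\alpha_\varepsilon+1)=\alpha+1+\varepsilon(1+\theta),\qquad\varepsilon=0,1. \tag{5.1}
$$

**Proposition 5.1.** *The Hermite ensemble has a dual basis, and its kernel is*

$$
K_N^{Her}(x,y)=K_{N_0}^{Lag(\alpha_0)}(x^2,y^2)+xy^\theta\,K_{N_1}^{Lag(\alpha_1)}(x^2,y^2).
$$

*Proof.* Let $q_l^{(\varepsilon)}$, $0\le l<N_\varepsilon$, be the dual basis of the $N_\varepsilon$-point Laguerre ensemble with parameter $\alpha_\varepsilon$. The polynomials

$$
q_{2l+\varepsilon}(x)=x^\varepsilon q_l^{(\varepsilon)}(x^2)
$$

have degree less than $N$. The function $x^{\theta i}$ has the parity of $i$, so $\int_{\mathbb R}q_{2l+\varepsilon}(x)\,x^{\theta i}\omega(x)\,dx$ vanishes unless $i=2j+\varepsilon$ for some $j$. In that case the substitution $s=x^2$ and (5.1) turn the integral into

$$
\int_0^\infty q_l^{(\varepsilon)}(s)\,s^{\theta j}\,s^{\alpha_\varepsilon}e^{-s}\,ds=\delta_{lj},\qquad 0\le j<N_\varepsilon .
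$$

So we have a dual basis, and (2.1) gives the stated kernel. ∎

**Theorem 5.2.** *Let $c=(N/2)^{-1/(2\theta)}$. For every $n\ge1$ and all real $x_1,\dots,x_n$ (nonzero if $\alpha<0$),*

$$
\lim_{N\to\infty}c^n\rho^{Her}_{nN}(cx_1,\dots,cx_n)=\prod_{i=1}^n|x_i|^\alpha\cdot\det\big[\mathcal K^{Her(\alpha,\theta)}(x_i,x_j)\big]_{i,j=1}^n,
$$

*with the kernel (1.2).*

*Proof.* By Proposition 5.1 and (5.1),

$$
c^{\alpha+1}K_N^{Her}(cx,cy)=\sum_{\varepsilon=0,1}(xy^\theta)^\varepsilon\,(c^2)^{\alpha_\varepsilon+1}K_{N_\varepsilon}^{Lag(\alpha_\varepsilon)}(c^2x^2,c^2y^2).
$$

Since $c^2N_\varepsilon^{1/\theta}\to1$, Remark 4.2 shows that the right side tends to (1.2). Apply (2.2). ∎

**Remark 5.3.** We explain the misprint mentioned after (1.2); nothing above depends on this remark. The finite Laguerre kernel of [B] carries the powers $\theta l$ in its first variable. Its limit is therefore $\mathcal K^{(\alpha,\theta)}(y,x)$, as noted in Section 6 of [B]. The factor $x^\theta y$ belongs with this order of the arguments, and the kernel so obtained is the transpose of (1.2), with the same determinants. Formula (5.2) of [B] keeps the factor but omits the interchange of the arguments.

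For $\theta\ne1$ the correction is necessary. Write $\mathcal K_\varepsilon=\mathcal K^{(\alpha_\varepsilon,\theta)}$. Up to sign, the $2\times2$ determinants of the printed kernel and of (1.2) differ by

$$
(x^\theta y-xy^\theta)\big(\mathcal K_1(x^2,y^2)\,\mathcal K_0(y^2,x^2)-\mathcal K_0(x^2,y^2)\,\mathcal K_1(y^2,x^2)\big).
$$

The first factor is nonzero for $0<y<x$. As $s\downarrow0$, (1.1) gives

$$
\frac{\mathcal K^{(\alpha,\theta)}(s,0)}{\mathcal K^{(\alpha,\theta)}(0,s)}
=1-\frac{\Gamma(u_0+1)}{\Gamma(u_0+1+1/\theta)}\,s+\frac{\Gamma(v_0+1)}{\Gamma(v_0+1+\theta)}\,s^\theta+o\big(s^{\min(1,\theta)}\big).
$$

Both ratios of gamma functions are strictly decreasing in $\alpha$, because $\ln\Gamma$ is strictly convex. Since $\alpha_0\ne\alpha_1$, the second factor is nonzero for $y=0$ and small $x>0$. By continuity it stays nonzero for small $y>0$.

## References

[B] A. Borodin, *Biorthogonal ensembles*, Nuclear Phys. B 536 (1999), 704–732; arXiv:math/9804027. Numbering follows the arXiv text.

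[CC] M. Cafasso, T. Claeys, *Biorthogonal measures, polymer partition functions, and random matrices*, arXiv:2401.10130.

[CZ] T. Claeys, J. Zhang, *Biorthogonal ensembles of derivative type*, arXiv:2601.18427.

[FIL] P. J. Forrester, J. R. Ipsen, D.-Z. Liu, *Matrix product ensembles of Hermite-type and the hyperbolic Harish-Chandra–Itzykson–Zuber integral*, arXiv:1702.07100.

[FL] P. J. Forrester, S.-H. Li, *Rate of convergence at the hard edge for various Pólya ensembles of positive definite matrices*, arXiv:2008.01319.

[FW] P. J. Forrester, D. Wang, *Muttalib–Borodin ensembles in random matrix theory — realisations and correlation functions*, arXiv:1502.07147.

[Ka] M. Katori, *Determinantal martingales and noncolliding diffusion processes*, arXiv:1305.4412.

[Ki] M. Kieburg, *Hard edge statistics of products of Pólya ensembles and shifted GUE's*, arXiv:1909.04593.

[KK] M. Kieburg, H. Kösters, *Exact relation between singular value and eigenvalue statistics*, arXiv:1601.02586.

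[Mu] K. A. Muttalib, *Random matrix models with additional interactions*, J. Phys. A 28 (1995), L159–L164.

[P] T. R. Prabhakar, *On the other set of the biorthogonal polynomials suggested by the Laguerre polynomials*, Pacific J. Math. 37 (1971), 801–804.

[W] D. Wang, *Hard edge universality of Muttalib–Borodin ensembles with real parameter $\theta$*, arXiv:2312.14840.

[Z] L. Zhang, *Local universality in biorthogonal Laguerre ensembles*, arXiv:1502.03160.
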